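\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Real Zeroes of Half-integral Weight Hecke Cusp Forms via Non-vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F37; Secondary 11F67}

\begin{abstract}
J\"a\"asaari proved that many half-integral weight Hecke cusp forms with weight of size $K$ have, up to a power of $\log K$, the expected number of zeroes near the cusp on each of the geodesics $\Re(z)=-1/2$ and $\Re(z)=0$. We give a short proof of this theorem, with smaller powers of the logarithm. The main point is that the Hecke relations at a few small primes turn non-vanishing of Fourier coefficients into sign changes. After the insertion of a mollifier, the same argument gives the expected order of magnitude for all but an arbitrarily small proportion of the forms.
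\end{abstract}

\maketitle

\section{Introduction}

\noindent The zeroes of level one Hecke cusp forms equidistribute in the fundamental domain as the weight $k$ grows, by the work of Rudnick \cite{Ru} and of Holowinsky and Soundararajan \cite{HS}. High in the cusp the picture is different. When $\sqrt{k\log k}\ll Y<k/100$ there are $\asymp k/Y$ zeroes above height $Y$, and Ghosh and Sarnak \cite{GS} conjectured that nearly all of them lie on the two vertical lines where the form is real-valued. Their lower bounds for the number of these ``real'' zeroes were improved by Matom\"aki \cite{Ma}. Lester, Matom\"aki and Radziwi{\l\l} \cite{LMR} then reached the order $k/Y$ for most forms. All three papers depend on the multiplicativity of the Fourier coefficients.

In half-integral weight, where multiplicativity survives only along squares, the problem was taken up by J\"a\"asaari \cite{J1}. We keep his notation. Let $B^+_{k+\frac12}$ be a basis of Hecke eigenforms, with real Fourier coefficients, for the Kohnen plus space of cusp forms of weight $k+\frac12$ on $\Gamma_0(4)$. The family
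\[\mathcal S_K:=\bigcup_{K\leq k\leq 2K}B^+_{k+\frac12}\]
has $\asymp K^2$ members. Let $\delta_1$ and $\delta_2$ be the lines $\Re(z)=-\frac12$ and $\Re(z)=0$, and put
\[Z_j(g;Y):=\#\{z\in\delta_j:\ \Im(z)\geq Y,\ g(z)=0\}.\]
The main theorem of \cite{J1}, Theorem 1.1 there, states that in the range $\sqrt{K\log K}\leq Y\leq K^{1-\delta}$ one has $Z_j(g;Y)\gg (K/Y)(\log K)^{-23/2}$ for $\gg_\eps K^2/(\log K)^{3/2+\eps}$ forms $g\in\mathcal S_K$. Our purpose is to give a simpler proof, which also improves both exponents.

\begin{theorem}\label{main}
Fix $\eps,\delta>0$. Let $K$ be large and $\sqrt{K\log K}\leq Y\leq K^{1-\delta}$. Then $\gg_\eps K^2/(\log K)^{1+\eps}$ forms $g\in\mathcal S_K$ satisfy
\[Z_j(g;Y)\gg_\eps\frac KY(\log K)^{-1-\eps}\qquad\text{for both }j\in\{1,2\}.\]
\end{theorem}

\noindent In \cite{J1} sign changes of Fourier coefficients are found by comparing their sums over short intervals with the sums of their absolute values. We replace that comparison by an elementary argument about a single form. In particular, we need no trace formula in half-integral weight. We also dispense with the hybrid subconvexity bound and the steepest descent analysis used in \cite{J1}.

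The sequel \cite{J2} obtains $\gg K/Y$ real zeroes for a positive proportion of the forms. It runs the short interval method with an iterated Euler product mollifier, and requires a long evaluation of a mollified fourth moment, off-diagonal main terms included. Our approach removes the logarithms more cheaply, and does so for almost all forms.

\begin{theorem}\label{second}
Under the hypotheses of Theorem \ref{main}, at least $(1-\eps)\#\mathcal S_K$ forms $g\in\mathcal S_K$ satisfy $Z_j(g;Y)\gg_\eps K/Y$ for both $j\in\{1,2\}$.
\end{theorem}

\noindent This half-integral weight analogue of the theorem in \cite{LMR} appears to be new. It contains the main result of \cite{J2} and both theorems of \cite{J1}. Its proof is confined to the last section, which is not needed for Theorem \ref{main}.

\begin{rem}
As in the proofs in \cite{J1,J2}, the height $Y$ is given first and the set of forms may depend on it. The implied constants do not depend on $Y$.
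\end{rem}

\section{The Strategy}\label{strategy}

\noindent Let $g(z)=\sum_{n\geq1}c_g(n)n^{\frac k2-\frac14}e(nz)$ belong to $\mathcal S_K$. Let $f$ be its Shimura lift, with normalised Hecke eigenvalues $\lambda_f(n)$. Near the cusp one Fourier coefficient at a time determines the sign of $g$, as Ghosh and Sarnak observed in integral weight. It is therefore enough to find sign changes among those $c_g(n)$ which are not too small, with $n$ odd and at most
\[X:=\frac K{20Y}.\]

For a fundamental discriminant $d$ with $(-1)^kd>0$ and an odd prime $p$ we have
\[c_g(p^2|d|)=c_g(|d|)\left(\lambda_f(p)-\frac{\chi_d(p)}{\sqrt p}\right).\]
Suppose for a moment that $|\lambda_f(p)|<1/\sqrt p$. If $p\nmid d$, the bracket then has the sign of $-\chi_d(p)$. Take two nearby discriminants $d,d'$ at which $c_g$ does not vanish and for which $\chi_d(p)\chi_{d'}(p)=-1$. Then
\[c_g(|d|)\,c_g(|d'|)\cdot c_g(p^2|d|)\,c_g(p^2|d'|)<0.\]
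So there is a sign change either between $|d|$ and $|d'|$ or between $p^2|d|$ and $p^2|d'|$, and we do not need to know which. On replacing $p$ by a suitable power, the hypothesis can be relaxed to $\lambda_f(p)^2\leq3$. A few such primes suffice to distinguish almost all pairs of nearby discriminants.

To state the outcome, let $P_0$ be a large absolute constant and let $P_0\leq P\leq(\log\log K)^{3/2}$. Write $\mathcal P$ for the set of odd primes up to $P$, and put
\[U:=P^{26\sqrt P},\qquad N:=\frac X{U^2},\qquad R_g:=\frac1{\#\mathcal P}\sum_{p\in\mathcal P}\lambda_f(p^2).\]
For large $K$ we have
\begin{equation}\label{sizes}
U=(\log K)^{o(1)},\qquad P^P\leq K^{\delta/2}\leq N\leq\sqrt K.
\end{equation}
Call $g$ \emph{regular} if $R_g\leq1$. Abbreviate $L_g(d):=L(\frac12,f\otimes\chi_d)$, and let $\mathcal A_g$ be the set of odd fundamental discriminants $d$ with $0<(-1)^kd\leq N$ and $L_g(d)\geq K^{-2}$.

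\begin{prop}\label{key}
For every regular $g\in\mathcal S_K$ and $j\in\{1,2\}$,
\[Z_j(g;Y)\geq\frac1U\left(\#\mathcal A_g-3N\exp(-P^{3/4})\right).\]
\end{prop}

\noindent What remains is a non-vanishing problem, which can be treated one discriminant at a time. Fix a sign $\sigma=\pm1$ and let $\mathcal S_K^\sigma$ consist of the forms in $\mathcal S_K$ with $(-1)^k=\sigma$. Let $\PP$ be the probability measure on $\mathcal S_K^\sigma$ proportional to the harmonic weights
\[\omega_f:=\frac{2\pi^2}{(2k-1)L(1,\mathrm{sym}^2f)},\]
and let $\E$ be the corresponding expectation.

\begin{lemma}\label{moments}
For fundamental discriminants $d$ with $0<\sigma d\leq\sqrt K$ and integers $1\leq m\leq K^{0.1}$,
\[\E\big[L_g(d)\lambda_f(m)\big]=\frac{2\chi_d(m)}{\sqrt m}+O(K^{-1/2}),\qquad\E\big[L_g(d)^2\big]\ll\log K.\]
\end{lemma}

\noindent Theorem \ref{main} follows from these two statements and the Cauchy--Schwarz inequality.

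Moments of this kind are also used in \cite{J1}; the new ingredient is Proposition \ref{key}. Its closest precursor is the proof of \cite[Theorem 3]{LR}. There Lester and Radziwi{\l\l} use a prime with $\lambda_f(p)<-2/\sqrt p$ to turn non-zero coefficients into many coefficients of each sign. That does not interlace the two signs, and for this we exploit the dependence on $\chi_d(p)$. Signs along the sequences $|d|p^{2r}$ were studied by Bruinier and Kohnen \cite{BK}, and Dirichlet's approximation theorem is applied to Satake angles in \cite{GS}. Comparing a pair of integers with a dilate of it is a familiar device for multiplicative functions; see for instance \cite{MR}.

\subsection{Organisation of the article}
Section \ref{prelim} collects the standard tools, and Section \ref{reduction} passes from coefficients to zeroes. Proposition \ref{key} and Lemma \ref{moments} are proved in Sections \ref{sec-key} and \ref{sec-moments}. The two theorems are deduced in Sections \ref{sec-main} and \ref{sec-second}.

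\section{Notations}

\noindent Throughout, $K$ is sufficiently large in terms of all fixed parameters, and $K\leq k\leq2K$ unless indicated otherwise. The letter $p$ denotes a prime, $\tau$ is the divisor function, $e(x):=e^{2\pi ix}$, and $\chi_d:=(\frac d\cdot)$. We count $1$ as a fundamental discriminant. The Fourier transform is normalised by $F(x)=\int_\R\widehat F(t)e^{-itx}\dd t$. For a function $\xi$ on $\mathcal S_K^\sigma$ we write $\|\xi\|:=(\E|\xi|^2)^{1/2}$. Finally, $\mathcal D$ is the set of odd fundamental discriminants, that is, squarefree $d\equiv1\pmod4$, with $0<\sigma d\leq N$. Thus $\#\mathcal D\asymp N$, and $\mathcal A_g\subset\mathcal D$ for $g\in\mathcal S_K^\sigma$.

\section{Preliminaries}\label{prelim}

\subsection{Half-integral weight forms}
We use the following facts from Kohnen and Zagier \cite[Theorem 1 and equation (2)]{KZ}. The Shimura lift $g\mapsto f$ is a bijection from $B^+_{k+\frac12}$ to the set $\mathcal B_k$ of normalised Hecke cusp forms of level one and weight $2k$. The coefficients of $g$ are supported on the integers $n^2|d|$, where $d$ is a fundamental discriminant with $(-1)^kd>0$, and
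\begin{equation}\label{hecke}
c_g(n^2|d|)=c_g(|d|)\sum_{a\mid n}\frac{\mu(a)\chi_d(a)}{\sqrt a}\lambda_f\left(\frac na\right).
\end{equation}
Moreover, $c_g(|d|)^2$ equals $L_g(d)$ times a positive number independent of $d$. Scaling $g$ does not move its zeroes, so we assume from now on that
\begin{equation}\label{kz}
c_g(|d|)^2=L_g(d).
\end{equation}
In particular $L_g(d)\geq0$. Deligne's bound $|\lambda_f(n)|\leq\tau(n)$ and the weak form $L_g(d)\ll k|d|$ of the convexity bound give
\begin{equation}\label{crude}
c_g(m)\ll Km\qquad(m\geq1).
\end{equation}
We also recall that if $\lambda_f(p)=2\cos\theta$, then $\lambda_f(p^r)=\sin((r+1)\theta)/\sin\theta$.

\subsection{Tools from the theory of automorphic forms}
The second part of the next lemma is an easy range of the large sieve of Deshouillers and Iwaniec \cite{DI}. We prove it directly, by averaging Bessel functions over their order in the spirit of \cite[Section 8]{ILS}.

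\begin{lemma}\label{orth}
\textup{(i)} If $mn\leq K^{1.9}$, then $\sum_{f\in\mathcal B_k}\omega_f\lambda_f(m)\lambda_f(n)=1_{m=n}+O(K^{-10})$.

\textup{(ii)} For any complex numbers $a_n$,
\[\E\Big|\sum_{n\leq K^{1.9}}a_n\lambda_f(n)\Big|^2\ll\sum_{n\leq K^{1.9}}|a_n|^2.\]
\end{lemma}

\begin{proof}
Petersson's formula \cite[Chapter 14]{IK} reads
\[\sum_{f\in\mathcal B_k}\omega_f\lambda_f(m)\lambda_f(n)=1_{m=n}+2\pi(-1)^k\sum_{c\geq1}\frac{S(m,n;c)}cJ_{2k-1}(x_c),\qquad x_c:=\frac{4\pi\sqrt{mn}}c.\]
We use only the trivial bound $|S(m,n;c)|\leq c$. For $\nu\geq K$ and $0<x\leq K/2$ we have $|J_\nu(x)|\leq(ex/2\nu)^\nu\ll x^2e^{-K/3}$. Hence the terms with $x_c\leq K/2$ contribute $O(mne^{-K/3})$ whenever $2k-1\geq K$. In (i) there are no other terms. It follows in particular that $\mathcal S_K^\sigma$ has total harmonic weight $\asymp K$.

For (ii), let $m,n\leq K^{1.9}$. Fix a smooth $\Phi\geq0$ supported in $[1,5]$ and equal to one on $[\frac32,4]$, and sum Petersson's formula over all $k$ with the weight $\Phi((2k-1)/K)$. There are $O(K)$ values of $c$ left to consider, each with $x=x_c\ll K^{1.9}$. The expansion $e^{ix\cos\theta}=\sum_{\nu\in\Z}i^\nu J_\nu(x)e^{-i\nu\theta}$ gives
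\begin{equation}\label{bessel}
\sum_k(-1)^k\Phi\left(\frac{2k-1}K\right)J_{2k-1}(x)=-\Im\int_\R\widehat\Phi(t)e^{ix\cos(t/K)}\dd t.
\end{equation}
The entire function $t\mapsto e^{ix\cos(t/K)}$ is $O(1)$ both on $\R$ and on the disc $|t|\leq K^{1/20}$. By Cauchy's estimates it differs from its Taylor polynomial of degree $A-1$ by $O_A(|t|^AK^{-A/20})$ for all real $t$. Since $\Phi$ vanishes near the origin, $\widehat\Phi$ is orthogonal to every polynomial. So \eqref{bessel} is $O_A(K^{-A/20})$ for every $A$, and
\[\sum_k\Phi\left(\frac{2k-1}K\right)\sum_{f\in\mathcal B_k}\omega_f\lambda_f(m)\lambda_f(n)=1_{m=n}\sum_k\Phi\left(\frac{2k-1}K\right)+O(K^{-10}).\]
Now (ii) follows by positivity on opening the square.
\end{proof}

\noindent Next we put the approximate functional equation in a form whose Dirichlet polynomial has a cutoff independent of $k$. Fix a smooth $F:\R\to[0,1]$ supported in $[-1.8,1.8]$ and equal to one on $[-1.7,1.7]$. Set
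\[D_d(s):=\sum_{n\geq1}\frac{\lambda_f(n)\chi_d(n)}{n^{1/2+s}}F\left(\frac{\log n}{\log K}\right),\qquad s_t:=\frac{1+it}{\log K}.\]

\begin{lemma}\label{afe}
There are functions $w_k$, satisfying $w_k(t)\ll_B(1+|t|)^{-B}$ for every $B$ uniformly in $k$ and $K$, with the following property. For fundamental discriminants $d$ with $0<(-1)^kd\leq\sqrt K$ and for $m\geq1$,
\[L_g(d)=\int_\R|d|^{s_t}D_d(s_t)w_k(t)\dd t+O(K^{-10}),\qquad\int_\R\left(\frac{|d|}m\right)^{s_t}w_k(t)\dd t=2+O(mK^{-0.9}).\]
\end{lemma}

\begin{proof}
Let $\gamma_k(s):=(2\pi)^{-s}\Gamma(k+s)/\Gamma(k)$, so that $|\gamma_k(s)|\leq\gamma_k(\Re s)\ll K^{\Re s}$ in any fixed vertical strip. Let $G(s):=\int_\R\phi(v)K^{vs}\dd v$, where $\phi$ is a fixed smooth even function of integral one supported in $[-0.1,0.1]$. Then $G$ is even, $G(0)=1$, and integration by parts gives
\[G(s)\ll_BK^{0.1|\Re s|}(1+|s|\log K)^{-B}.\]
By the functional equation, $|d|^s\gamma_k(s)L(\frac12+s,f\otimes\chi_d)$ is an even entire function, bounded in vertical strips. Integrating it against $G(s)/s$ yields
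\[L_g(d)=\sum_{n\geq1}\frac{\lambda_f(n)\chi_d(n)}{\sqrt n}V(n),\qquad V(n):=\frac1{\pi i}\int_{(1)}\left(\frac{|d|}n\right)^s\gamma_k(s)G(s)\frac{\mathrm ds}s.\]
Shifting the contour to $\Re s=-1$ gives $V(n)=2+O(nK^{-0.9})$. Shifting it to $\Re s=A$ gives $V(n)\ll_A(K^{1.6}/n)^A$, so the cutoff $F$ can be inserted at a cost of $O(K^{-10})$. Finally, move the contour to $\Re s=1/\log K$ and take $w_k(t):=\gamma_k(s_t)G(s_t)/(\pi(1+it))$.
\end{proof}

\noindent Like \cite{J1}, we remove the harmonic weights using the work of Lau and Wu. Their moment formula \cite[Section 6]{LW} shows that $\sum_{f\in\mathcal B_k}\omega_fL(1,\mathrm{sym}^2f)^r\ll_r1$ for each fixed real $r$. Hence $\sum_{g\in\mathcal S_K}\omega_f^r\ll_rK^{2-r}$. H\"older's inequality with $r=1+1/\eps$, and the Cauchy--Schwarz inequality with $r=-1$, now give
\begin{equation}\label{weights}
\PP(\mathcal G)^{1+\eps}\ll_\eps\frac{\#\mathcal G}{K^2}\ll\PP(\mathcal G)^{1/2}\qquad\text{for every }\mathcal G\subset\mathcal S_K^\sigma.
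\end{equation}

\section{Reduction to the study of Fourier coefficients}\label{reduction}

\noindent Put $\kappa:=\frac k2-\frac14\geq K/3$ and $y_\ell:=\kappa/(2\pi\ell)$. Note that $y_\ell\geq Y$ for $\ell\leq X$. The next lemma plays the role of \cite[Theorem 3.1]{GS} and \cite[Proposition 6.1]{J1}. At the height $y_\ell$ the dominant term needs no approximation, which is why the crude bound \eqref{crude} suffices.

\begin{lemma}\label{zero}
Let $n<n'\leq X$ be odd positive integers. Suppose that $c_g(n)$ and $c_g(n')$ have opposite signs and absolute values at least $K^{-2}$. Then on each of $\delta_1$ and $\delta_2$ the form $g$ has a zero $z$ with $y_{n'}<\Im(z)<y_n$.
\end{lemma}

\begin{proof}
For $\alpha\in\{-\frac12,0\}$ and a positive integer $\ell\leq X$, the Fourier expansion gives
\[\left(\frac e\ell\right)^\kappa g(\alpha+iy_\ell)=\sum_{m\geq1}c_g(m)e(\alpha m)e^{-\kappa\psi(m/\ell)},\qquad\psi(x):=x-1-\log x\geq(\sqrt x-1)^2.\]
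If $h:=|m-\ell|\geq1$, then $m\leq2\ell h$. As $\ell^2\leq K/(400\log K)$, it follows that
\[\kappa\psi\left(\frac m\ell\right)\geq\frac{\kappa h^2}{2\ell(m+\ell)}\geq\frac{\kappa h}{6\ell^2}\geq20h\log K.\]
By \eqref{crude} the terms $m\neq\ell$ contribute $\ll K\ell\sum_{h\geq1}hK^{-20h}\ll K^{-10}$. For $\ell\in\{n,n'\}$ the real number $g(\alpha+iy_\ell)$ therefore has the sign of $c_g(\ell)e(\alpha\ell)$. Since $e(\alpha n)=e(\alpha n')=\pm1$, the intermediate value theorem applies.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{sec-key}

\noindent We first find a power of $p$ at which the character decides the sign in \eqref{hecke}.

\begin{lemma}\label{flip}
Let $p$ be an odd prime with $\lambda_f(p)^2\leq3$. There is a power $u=p^r$ with $1\leq r\leq26\sqrt p$, and a sign $\varsigma$, such that for every fundamental discriminant $d$ with $(-1)^kd>0$ and $p\nmid d$,
\[c_g(u^2|d|)=\varsigma\chi_d(p)\,t_d\,c_g(|d|)\qquad\text{for some }t_d\geq\frac1{2\sqrt p}.\]
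\end{lemma}

\begin{proof}
Write $\lambda_f(p)=2\cos\theta$ with $\sin\theta\geq\frac12$. Dirichlet's approximation theorem, applied to $\theta/\pi$, gives an integer $r$ with $1\leq r+1\leq8\pi\sqrt p$ and $|\sin((r+1)\theta)|\leq1/(8\sqrt p)$. Necessarily $r\geq1$. Since $\sin\theta\leq|\sin((r+1)\theta)|+|\sin r\theta|$, we obtain
\[|\lambda_f(p^r)|\leq\frac1{4\sqrt p},\qquad|\lambda_f(p^{r-1})|\geq1-|\lambda_f(p^r)|\geq\frac34.\]
By \eqref{hecke},
\[c_g(p^{2r}|d|)=c_g(|d|)\left(\lambda_f(p^r)-\frac{\chi_d(p)}{\sqrt p}\lambda_f(p^{r-1})\right).\]
The second term in the bracket exceeds the first in absolute value by at least $1/(2\sqrt p)$. So we may take $\varsigma$ to be the sign of $-\lambda_f(p^{r-1})$.
\end{proof}

\noindent Now let $g$ be regular. The mean of $\lambda_f(p)^2=1+\lambda_f(p^2)$ over $\mathcal P$ is at most $2$. Hence the set $\mathcal Q:=\{p\in\mathcal P:\lambda_f(p)^2\leq3\}$ has at least $\#\mathcal P/3\gg P/\log P$ elements. Say that two positive integers $n,n'$ are \emph{separated} if $(\frac{nn'}p)=-1$ for some $p\in\mathcal Q$.

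Put $H:=\exp(P^{3/4})$ and let $1\leq h\leq H$. At most $\log H$ odd primes divide $h$. For any other odd prime, the identity $\sum_{n\bmod p}(\frac{n(n+h)}p)=-1$ shows that the symbol equals $-1$ in exactly $(p-1)/2\geq p/3$ residue classes. The product of the primes in $\mathcal Q$ is at most $N$ by \eqref{sizes}. By the Chinese remainder theorem, the number of $n\leq N$ not separated from $n+h$ is thus at most
\[2N\left(\frac23\right)^{\#\mathcal Q-\log H}\leq\frac N{H^2},\]
provided that $P_0$ is large enough.

List the numbers $|d|$ with $d\in\mathcal A_g$ in increasing order, and consider the pairs $n<n'$ of consecutive terms. At most $N/H$ pairs have $n'-n>H$, and at most $N/H$ of the others fail to be separated. As $N\geq H$, there are at least $\#\mathcal A_g-3N/H$ separated pairs.

Take such a pair $n=|d|$, $n'=|d'|$, separated by $p\in\mathcal Q$. Since $d$ and $d'$ have the same sign, $\chi_d(p)\chi_{d'}(p)=-1$. With $u\leq U$ as in Lemma \ref{flip},
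\[c_g(n)\,c_g(n')\cdot c_g(u^2n)\,c_g(u^2n')<0.\]
All four arguments are odd and at most $U^2N=X$. By \eqref{kz} and Lemma \ref{flip}, all four coefficients have absolute value at least $K^{-1}/(2\sqrt P)\geq K^{-2}$. For some $v\in\{1,u\}$, Lemma \ref{zero} therefore gives a zero $z\in\delta_j$ with
\[Y\leq y_{v^2n'}<\Im(z)<y_{v^2n}.\]
For a fixed integer $v\leq U$, different pairs of consecutive terms give disjoint ranges. So no zero is obtained more than $U$ times, and the proposition follows. \qed

\section{Proof of Lemma \ref{moments}}\label{sec-moments}

\noindent The polynomial $D_d$ has length at most $K^{1.8}$. For each $k$ with $(-1)^k=\sigma$, Lemma \ref{orth}(i) gives
\[\sum_{f\in\mathcal B_k}\omega_fD_d(s_t)\lambda_f(m)=\chi_d(m)m^{-1/2-s_t}+O(K^{-8}).\]
Inserting this in Lemma \ref{afe} and averaging over $k$ proves the first assertion. Next, Lemma \ref{orth}(ii) gives $\|D_d(s_t)\|^2\ll\sum_{n\leq K^{1.8}}1/n\ll\log K$. Since $|d|^{s_t}\ll1$, Lemma \ref{afe} and Minkowski's inequality yield
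\[\|L_g(d)\|\ll1+\int_\R\frac{\|D_d(s_t)\|}{(1+|t|)^2}\dd t\ll\sqrt{\log K},\]
which is the second assertion. \qed

\section{Proof of Theorem \ref{main}}\label{sec-main}

\noindent Take $\sigma=1$ and $P=(\log\log K)^{3/2}$. For $d\in\mathcal D$, Lemma \ref{moments} with $m=1$ and $m=p^2$ gives
\[\E\big[L_g(d)(1-R_g)\big]=2-\frac2{\#\mathcal P}\sum_{p\in\mathcal P}\frac{\chi_d(p)^2}p+O(K^{-1/2})\geq1.\]
Let $\mathcal E_d$ be the event that $g$ is regular and $d\in\mathcal A_g$. We have $L_g(d)\geq0$ and $1-R_g\leq2$, while $1-R_g<0$ if $g$ is not regular. Hence $L_g(d)(1-R_g)\leq2L_g(d)1_{\mathcal E_d}+2K^{-2}$. By the Cauchy--Schwarz inequality and Lemma \ref{moments},
\[1\ll\big(\E[L_g(d)1_{\mathcal E_d}]\big)^2\ll\PP(\mathcal E_d)\log K.\]
Summing over $d\in\mathcal D$, we find that $\E[1_{g\text{ regular}}\,\#\mathcal A_g]\geq2cN/\log K$ for an absolute constant $c>0$. As $\#\mathcal A_g\leq N$ always, the set
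\[\mathcal G:=\left\{g\in\mathcal S_K^\sigma:\ g\text{ is regular and }\#\mathcal A_g\geq\frac{cN}{\log K}\right\}\]
has $\PP(\mathcal G)\geq c/\log K$. By \eqref{weights}, $\#\mathcal G\gg_\eps K^2/(\log K)^{1+\eps}$.

Finally, $\exp(-P^{3/4})=o(1/\log K)$. So Proposition \ref{key} and \eqref{sizes} show that every $g\in\mathcal G$ satisfies
\[Z_j(g;Y)\gg\frac N{U\log K}=\frac X{U^3\log K}\gg_\eps\frac KY(\log K)^{-1-\eps}\]
for both $j\in\{1,2\}$. \qed

\section{Proof of Theorem \ref{second}}\label{sec-second}

\noindent It suffices to show that most forms are regular and have $\#\mathcal A_g\gg N$. Our mollifier serves only to detect non-vanishing. Unlike the one in \cite{J2}, it therefore need not be positive, and a smoothly truncated Euler product will do.

Fix $0<\eta<1$ and either sign $\sigma$. Implied constants in this section are independent of $P$, and depend on $\eta$ only where indicated. For $d\in\mathcal D$ put
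\[E_{p,d}(s):=1-\frac{\lambda_f(p)\chi_d(p)}{p^{1/2+s}}+\frac{\chi_d(p)^2}{p^{1+2s}},\qquad\prod_{p\leq K^\eta}E_{p,d}(s)=:\sum_{\ell\geq1}\frac{b_d(\ell)}{\ell^s},\]
and define
\[M_d:=\sum_{\ell\geq1}b_d(\ell)F\left(\frac{18\log\ell}{\log K}\right).\]
Only $\ell\leq K^{0.1}$ contribute, and $|b_d(\ell)|\leq\tau(\ell)/\sqrt\ell$, so $M_d\ll K^{0.1}$. We write $\avg_d$ for the mean over $d\in\mathcal D$.

\begin{prop}\label{mollified}
We have $\|L_g(d)M_d\|\ll_\eta1$ for each $d\in\mathcal D$, and $\|\avg_dL_g(d)M_d-2\|\ll\sqrt\eta$.
\end{prop}

\subsection{Proof of Proposition \ref{mollified}}
We use the Sato--Tate random model, as in \cite{CM,J2}. The cutoffs are handled by Fourier inversion, as Green and Tao do for sieve weights in \cite[Appendix D]{GT}.

\emph{Passage to the random model.} By Lemma \ref{afe},
\begin{equation}\label{LM}
L_g(d)M_d-2=\int_\R|d|^{s_t}\big(D_d(s_t)M_d-1\big)w_k(t)\dd t+O(K^{-0.9}).
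\end{equation}
The Hecke relations express $D_d(s_t)M_d-1$ in the form $\sum_{n\leq K^{1.9}}\beta_n\lambda_f(n)$, with $\beta_n$ independent of $f$ and $k$. The same holds for any linear combination of these expressions over $d$. By Lemma \ref{orth}(ii), the mean square of such a sum is $\ll\sum_n|\beta_n|^2$.

Now replace the numbers $\lambda_f(p)$ by independent random variables $\lambda(p)=2\cos\theta_p$, where $\theta_p$ has density $\frac2\pi\sin^2\theta$ on $[0,\pi]$. Define $\lambda(n)$ by the Hecke relations, and write $\mathbf E$ for the expectation. The $\lambda(n)$ are orthonormal, so $\sum_n|\beta_n|^2$ is exactly the mean square in this model. Thus it is enough to bound mean squares in the model.

Fourier inversion gives
\begin{equation}\label{fourier}
D_d(s_t)M_d-1=\iint_{\R^2}\widehat F(u)\widehat F(v)\,(Q_d-1)\dd u\dd v,\qquad Q_d:=\prod_{p\leq K^\eta}E_{p,d}(w)\prod_{p\leq K^2}E_{p,d}(z)^{-1},
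\end{equation}
where $z:=s_t+iu/\log K$ and $w:=18iv/\log K$. Put $T:=2+|z-w|\log K$, so that $T\ll1+|t|+|u|+|v|$. We claim that for an absolute constant $C$ and any complex numbers $a_d\ll1$,
\begin{equation}\label{claim}
\mathbf E|Q_d|^2\ll_\eta T^C,\qquad\mathbf E\Big|\avg_da_d(Q_d-1)\Big|^2\ll\eta T^C.
\end{equation}
Since $w_k$ and $\widehat F$ decay rapidly, the proposition follows from \eqref{claim} with $a_d=|d|^{s_t}$, by Minkowski's inequality in \eqref{fourier} and then in \eqref{LM}.

\emph{The Euler factors.} Write $x=\chi_d(p)p^{-1/2-z}$, $y=\chi_d(p)p^{-1/2-w}$ and $\Delta_p:=\min(2,|z-w|\log p)$. Then $|x-y|\leq\Delta_p/\sqrt p$. The factor of $Q_d$ at a prime $p\leq K^\eta$ is
\[\frac{1-\lambda(p)y+y^2}{1-\lambda(p)x+x^2}=1+(x-y)\frac{\lambda(p)-x-y}{1-\lambda(p)x+x^2}=1+(x-y)\lambda(p)+O\left(\frac{\Delta_p}p\right),\]
because the denominator has modulus at least $(1-2^{-1/2})^2$. As $\mathbf E\lambda(p)=0$, this factor has mean $1+O(\Delta_p/p)$. So does the corresponding factor of $Q_d\overline{Q_{d'}}$, for any $d'\in\mathcal D$. By Mertens' estimates, $\Sigma:=\sum_{p\leq K^\eta}\Delta_p/p$ satisfies $\Sigma\ll\eta T$. Splitting the sum at $K^{1/T}$ shows also that $\Sigma\leq2\log T+O(1)$. In both cases the product of the means over $p\leq K^\eta$ is therefore
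\[1+O\big(\Sigma e^{O(\Sigma)}\big)=1+O(\eta T^C).\]

For $K^\eta<p\leq K^2$ the factor of $Q_d$ is $\sum_{r\geq0}\lambda(p^r)x^r$. Using orthonormality, independence and $\Re z=1/\log K$, we conclude that
\begin{equation}\label{means}
\mathbf EQ_d=1+O(\eta T^C),\qquad\mathbf E\big[Q_d\overline{Q_{d'}}\big]=\big(1+O(\eta T^C)\big)\Pi(d,d'),
\end{equation}
where
\[\Pi(d,d'):=\prod_{K^\eta<p\leq K^2}\left(1-\frac{\chi_d(p)\chi_{d'}(p)}{p^{1+2/\log K}}\right)^{-1}\ll_\eta1.\]
This proves the first bound in \eqref{claim}. Note that $\Pi(d,d')$ does not depend on $t$, $u$ or $v$.

\emph{The average over discriminants.} Let
\[S(d,d'):=\sum_{K^\eta<p\leq K^2}\frac{\chi_d(p)\chi_{d'}(p)}{p^{1+2/\log K}}\ll_\eta1,\]
so that $\Pi(d,d')-1\ll_\eta|S(d,d')|+K^{-\eta}$. We use the classical large sieve \cite[Theorem 7.13]{IK},
\[\sum_{q\leq N}\ \sum_{\substack{\chi\bmod q\\ \text{primitive}}}\Big|\sum_{W<n\leq2W}e_n\chi(n)\Big|^2\ll(N^2+W)\sum_{W<n\leq2W}|e_n|^2,\]
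together with the usual device of lengthening a sum by taking a power. Fix $d'$ and put $m:=\lceil1/\eta\rceil$. Then $S(d,d')^m=\sum_ne_n\chi_d(n)$, where $K<n\leq K^{2m}$ and the coefficients $|e_n|\leq m!/n$ do not depend on $d$. The $\chi_d$ are distinct primitive characters, and $N^2\leq K$. So each of the $O_\eta(\log K)$ dyadic pieces of this sum has norm $O_\eta(1)$ in $\ell^2(\mathcal D)$, and
\[\sum_{d\in\mathcal D}S(d,d')^{2m}\ll_\eta(\log K)^2.\]
Since $\#\mathcal D\gg K^{\delta/2}$, H\"older's inequality gives $\avg_d|S(d,d')|=o(1)$ uniformly in $d'$. Hence $\avg_{d,d'}|\Pi(d,d')-1|\leq\eta$ for large $K$. By \eqref{means},
\[\mathbf E\Big|\avg_da_d(Q_d-1)\Big|^2\ll\avg_{d,d'}\Big(|\Pi(d,d')-1|+\eta T^C\big(1+\Pi(d,d')\big)\Big)\ll\eta T^C.\]
This is the second bound in \eqref{claim}. \qed

\subsection{Counting the zeroes}
By Proposition \ref{mollified} and Markov's inequality, there is a constant $B=B(\eta)$ such that, outside an event of probability $O(\eta)$,
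\[\avg_dL_g(d)M_d\geq1\qquad\text{and}\qquad\avg_d\big(L_g(d)M_d\big)^2\leq B.\]
The discriminants outside $\mathcal A_g$ contribute $O(K^{-1})$ to the first average. The Cauchy--Schwarz inequality then gives $\#\mathcal A_g\geq\#\mathcal D/(4B)\geq\rho N$, where $\rho=\rho(\eta)>0$ does not depend on $P$. Also, by Lemma \ref{orth}(ii),
\[\PP(g\text{ is not regular})\leq\E R_g^2\ll\frac1{\#\mathcal P}.\]

Now choose a constant $P=P(\eta)\geq P_0$ so large that $\#\mathcal P\geq1/\eta$ and $3\exp(-P^{3/4})\leq\rho/2$. Outside an event of probability $O(\eta)$, Proposition \ref{key} gives
\[Z_j(g;Y)\geq\frac{\rho X}{2U^3}\gg_\eta\frac KY\]
for both $j\in\{1,2\}$. By \eqref{weights}, applied for both signs $\sigma$, the number of exceptional forms in $\mathcal S_K$ is $O(\sqrt\eta\,K^2)$. This is at most $\eps\#\mathcal S_K$ once $\eta$ is small enough in terms of $\eps$. \qed

\end{document}
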